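\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cN{\mathcal N}
\def\cL{\mathcal L}
\def\cD{\mathcal D}
\def\cA{\mathcal A}
\def\cW{\mathcal W}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Erosion in monotone cellular automata is decidable\\ for three states and undecidable for four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of recognizing the monotone cellular automata on $\Z^d$, with linearly ordered states, that erase every finite island. It was known to be decidable for two states, and in dimension one. We show that it is decidable for three states in every dimension, and that this number of states is optimal: with four states it is undecidable in a fixed dimension.
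\end{abstract}

\section{Introduction}

This paper is concerned with the finite time extinction of solutions of the cellular automaton
\begin{equation}\label{eq:ca}
u_{t+1}(x)=f\big((u_t(x-a))_{a\in\cN}\big),\qquad t=0,1,2,\dots,\quad x\in\Z^d .
\end{equation}
Here $\cN\subset\Z^d$ is finite and nonempty, $u_t(x)$ takes its values in $\{0,1,\dots,m\}$, and the local rule satisfies
\begin{equation}\label{H}
f:\{0,\dots,m\}^{\cN}\to\{0,\dots,m\}\ \text{ is nondecreasing},\qquad f(0,\dots,0)=0 .
\end{equation}
The rule is called an eroder if every finitely supported initial datum leads to $u_t\equiv0$ in finite time. This property is the starting point of the theory of reliable storage in noisy media, since a rule that protects the state $0$ against random errors must at least remove finitely many of them. We refer to~\cite{Gacs} for a survey.

Without monotonicity, no algorithm recognizes eroders, even for $d=1$~\cite{Petri}. Under~\eqref{H}, two cases were settled in the 1970s. For two states and any dimension, Toom~\cite{Toom76,Toom80} characterized eroders by the emptiness of an intersection of convex hulls; see Theorem~\ref{th:toom} below. For $d=1$ and any number of states, Gal'perin~\cite{Gal76,Gal77} characterized them by inequalities between the speeds of the fronts that connect constant states, and showed that these speeds are computable. In both cases, erosion takes a time at most linear in the diameter of the initial support.

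Much less is known when $m\ge2$ and $d\ge2$. Erosion may then take more than linear time~\cite{MT}, and Gal'perin's criterion does not extend. The first such case, that of three states on the plane, was the subject of partial results by de Santana, Ramos and Toom~\cite{SRT}. G\'acs and T\"orm\"a~\cite{GT}, who determined which one-dimensional eroders resist noise, record that no characterization has been found in higher dimension.\medskip

Here we determine for which numbers of states an effective characterization can exist. We give an algorithm for three states, valid in all dimensions, and we prove that there is none for four states.

The difficulty with three states lies in the directions in which a flat boundary of the solution neither advances nor recedes. The outermost layers of the sets $\{u\ge1\}$ and $\{u\ge2\}$ then obey an automaton of lower dimension, which depends on their relative position. A face of the solution may be a staircase whose steps obey different automata, and its survival may depend on the survival of other faces. We describe this structure by a recursive relation between polyhedral cones of space-time, and the main part of the work is to show that the resulting fixed points are computable.

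\section{Definitions and main results}

We first fix the terminology and recall the binary criterion, which our algorithm uses in its last step.

\begin{defi}
An {\bf island} is a finitely supported initial datum $u_0$. The rule $f$ is an {\bf eroder} if, for every island, the solution of~\eqref{eq:ca} vanishes identically at some time. A state $q$ is {\bf quiescent} if $f(q,\dots,q)=q$.
\end{defi}

\begin{theo}[\cite{Toom76,Toom80}]\label{th:toom}
Let $m=1$ and let $f$ satisfy~\eqref{H}. Call $A\subset\cN$ a zero set if $f(w)=0$ whenever $w$ vanishes on $A$. Then $f$ is an eroder if and only if the convex hulls in $\R^d$ of the zero sets have no common point.
\end{theo}

Our first and main result deals with three states. No quiescence is assumed beyond~\eqref{H}.

\begin{theo}[Decidability for three states]\label{th:three}
Let $m=2$, $d\ge1$, and let $f$ satisfy~\eqref{H}. Exactly one of the following holds, and there is an algorithm which, given $d$, $\cN$ and $f$, determines which one:
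\begin{enumerate}
\item[$(i)$] for every island, the state $2$ is absent from $u_t$ for all large $t$;
\item[$(ii)$] there are an island, a vector $a\in\Z^d$ and an integer $p\ge1$ such that $u_{kp}(ka)=2$ for all $k\ge0$.
\end{enumerate}
Moreover, $f$ is an eroder if and only if $(i)$ holds and the restriction of $\min\{f,1\}$ to $\{0,1\}^{\cN}$ is an eroder. In particular, the eroder property is decidable for three states.
\end{theo}

The second result shows that one cannot go further.

\begin{theo}[Undecidability for four states]\label{th:four}
Let $m=3$ and $d=18$. No algorithm decides whether a rule satisfying~\eqref{H} is an eroder, even among rules for which all four states are quiescent.
\end{theo}

\begin{rem}
Theorem~\ref{th:four} extends to all $d\ge18$ by adding idle coordinates, and to all $m\ge3$ by using the rule $w\mapsto\max\{f(\min\{w,3\}),\min_a w(a)\}$. We have not tried to lower the dimension $18$, nor to estimate the running time in Theorem~\ref{th:three}.
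\end{rem}

Some ingredients come from earlier work. The recursion over nested hyperplanes is related to the perfect half-spaces that Jurdzi\'nski, Lazi\'c and Schmitz~\cite{JLS} used to solve bounding games; see also~\cite{CJLS}. In those games a position must stay bounded forever, whereas here only its final value is constrained, which is what produces the staircases. Steering by the direction to the nearest point of a convex set, as in Proposition~\ref{prop:survive}, goes back to Blackwell~\cite{Blackwell}. In Section~\ref{sec:four} we use Toom's device of thickening a set by a sum of convex hulls, and a standard encoding of words by matrices.

\paragraph{Plan of the paper:} Section~\ref{sec:prelim} associates with a three-state rule a convex cone of space-time, called its hull, and establishes a gluing lemma and a sliding lemma. In Section~\ref{sec:three} we show that the hull is computable and that it is nontrivial exactly when the state $2$ can survive, which proves Theorem~\ref{th:three}. Section~\ref{sec:four}, which can be read independently, contains the proof of Theorem~\ref{th:four}.

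\section{Preliminaries}\label{sec:prelim}

In this section and the next, $m=2$. We work in space-time $E=\R^{d+1}$, denote by $\tau$ the time coordinate, and write $u(x)$ for the state at a lattice point $x$ with $\tau(x)\ge0$. Linear forms are identified with vectors. We let $\Omega$ be the convex cone generated by the vectors $(a,1)$, $a\in\cN$, and $R$ be the largest of their norms.

\subsection{Cones, systems and layers}

For $X\subset E$ we write $X^\circ=\{\xi:\ \xi\cdot x\le0\text{ on }X\}$, and $\dim X$ for the dimension of the span of $X$. A cone is \emph{polyhedral} if it is generated by finitely many rational vectors. A set is \emph{semilinear} if it is a Boolean combination of half-spaces $\{\xi\cdot x\ge0\}$ with rational $\xi$. Sums, rational projections, closures, relative interiors and polars of semilinear sets are semilinear and can be computed, by Fourier--Motzkin elimination. A \emph{region} is a nonempty convex subset of $\Omega$ which is a union of polyhedral cones. Regions need not be closed. Every convex semilinear subset of $\Omega$ containing $0$ is a region.

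A region $X$ is the disjoint union of its maximal relatively open convex subsets, which are the relative interiors of its faces~\cite[\S18]{Rock}. We call them \emph{open faces}. An open face $\sigma$ spans a rational subspace $\Lambda$, and is the interior of $X\cap\Lambda$ in $\Lambda$. If the closure of another open face $\rho$ meets $\sigma$, then it contains $\sigma$ and $\dim\rho>\dim\sigma$; we then write $\rho>\sigma$. The tangent cone $T=X+\Lambda$ satisfies
\begin{equation}\label{eq:tangent}
T\cap(-T)=\Lambda,\qquad T\setminus\Lambda=\bigcup_{\rho>\sigma}(\rho+\Lambda).
\end{equation}
Any semilinear convex cone $T\subset E$ with $T\cap(-T)=\Lambda$ will be called a \emph{wedge with edge} $\Lambda$.

\begin{defi}
A {\bf move} is a pair $(v,q')$, where $v=(a,1)$ with $a\in\cN$, and $q'\in\{1,2\}$ is its colour. A {\bf clause} is a possibly empty set of moves, together with a colour $q\in\{1,2\}$. A {\bf system} $\Sigma$ is a finite family of clauses. Its size $|\Sigma|$ is the number of clauses plus the total number of moves in them.
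\end{defi}

A system defines a game. At $(x,q)\in E\times\{1,2\}$, the \emph{opponent} chooses a clause of colour $q$, the \emph{walker} chooses a move $(v,q')$ in it, and the play continues from $(x-v,q')$.

The system $\Sigma_f$ of the rule $f$ contains, for each $q$ and each $w\in\{0,1,2\}^{\cN}$ with $f(w)<q$, the clause of colour $q$ made of the moves $((a,1),w(a)+1)$ with $w(a)<2$. By monotonicity, when $\tau(x)\ge1$,
\begin{equation}\label{eq:cnf}
u(x)\ge q\iff\text{each clause of colour $q$ has a move $(v,q')$ with }u(x-v)\ge q'.
\end{equation}

Given $\xi\in E$ and $\delta\in\R$, we call $\xi\cdot x+\delta q$ the \emph{height} of $(x,q)$. A move $(v,q')$ in a clause of colour $q$ lowers the height by its \emph{weight} $\xi\cdot v+\delta(q-q')$.

\begin{defi}
The {\bf layer} $\Sigma_{\xi,\delta}$ is obtained from $\Sigma$ by deleting every clause that has a move of positive weight, and then deleting the moves of negative weight. We set $\cL(\Sigma,\xi)=\{\Sigma_{\xi,\delta}:\delta\in\R\}$, which is a finite set. The vector $\xi$ is {\bf free} if one of these layers has no clause at all. It is {\bf neutral} for $(\Sigma,X)$ if it vanishes on $X$ and, for some $\delta$, all weights are zero.
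\end{defi}

A layer describes the outermost sites in the direction $\xi$ when all deeper sites are occupied, and $\delta$ is the offset between the two colours. We shall use three observations.

\begin{enumerate}
\item[(L1)] The free vectors form an open semilinear set, so its complement is a finite union of polyhedral cones. If $X$ is a semilinear convex cone, the non-neutral vectors of $X^\circ$ fall into finitely many computable semilinear classes, on each of which $\cL(\Sigma,\xi)$ and $X\cap\xi^\perp$ are constant.

\item[(L2)] For fixed $(\xi,\delta)$ and all small $\eta\ne0$, we have $\cL(\Sigma_{\xi,\delta},\eta)\subset\cL(\Sigma,\xi+\eta)$. Indeed, every layer in the direction $\eta$ is obtained with some $|\delta'|\le(R+1)|\eta|$. Nonzero weights keep their sign under a small perturbation, so that $(\Sigma_{\xi,\delta})_{\eta,\delta'}=\Sigma_{\xi+\eta,\delta+\delta'}$.

\item[(L3)] The neutral vectors form a subspace, and adding one of them to $\xi$ changes neither $\cL(\Sigma,\xi)$ nor the values of $\xi$ on $X$. If $\xi$ is not neutral, then
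$$|\Sigma'|+\dim(X\cap\xi^\perp)<|\Sigma|+\dim X\qquad\text{for all }\Sigma'\in\cL(\Sigma,\xi).$$
\end{enumerate}

\subsection{The hull}

By (L3), the following recursion on $|\Sigma|+\dim S$ is well founded.

\begin{defi}\label{def:arrow}
Let $K\subset S$ be polyhedral regions. For a finite set $\cD$ of systems, we write $K\Rightarrow_{\cD}S$ if there is a chain $K=K_0\subset\dots\subset K_r=S$ of polyhedral regions, with $r\ge0$, such that each step satisfies $K_{j-1}\to_{\Sigma}K_j$ for some $\Sigma\in\cD$. We write $K\to_\Sigma S$ if either $K=S$, or $\Sigma$ has no empty clause and
\begin{equation}\label{eq:arrow}
K\cap\xi^\perp\ \Rightarrow_{\cL(\Sigma,\xi)}\ S\cap\xi^\perp
\end{equation}
for every $\xi\in S^\circ$ which is not neutral for $(\Sigma,S)$.
\end{defi}

The chain in~\eqref{eq:arrow} is the staircase on the face of $S$ with normal $\xi$. If $K\to_\Sigma S$, then~\eqref{eq:arrow} holds for \emph{all} $\xi\in S^\circ$, since for neutral $\xi$ the relation $K\to_\Sigma S$ is itself a suitable chain.

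\begin{lem}\label{lem:basic}
The following hold for polyhedral regions.
\begin{enumerate}
\item[$(i)$] If $K\to_\Sigma S$, then $K+C\to_\Sigma S+C$ for every $C$.
\item[$(ii)$] The relation $\to_\Sigma$ is transitive.
\item[$(iii)$] If $\Sigma$ has no clause, then $K\to_\Sigma S$ whenever $K\subset S$.
\item[$(iv)$] If $K\to_\Sigma S$ and $\xi\in K^\circ\setminus S^\circ$, then $\xi$ is free.
\end{enumerate}
\end{lem}

\begin{proof}
For $(i)$ we use induction on $|\Sigma|+\dim(S+C)$. If $\xi\in(S+C)^\circ$, then $(S+C)\cap\xi^\perp=S\cap\xi^\perp+C\cap\xi^\perp$, and likewise for $K$. So it suffices to add $C\cap\xi^\perp$ to each term of the chain~\eqref{eq:arrow}. Statement $(ii)$ follows by concatenating chains, and $(iii)$ by induction on $\dim S$.

For $(iv)$, let $\lambda>0$ be the maximum of $\xi$ on $S\cap\{\tau=1\}$, and put $\xi'=\xi-\lambda\tau\in S^\circ$. Then $K\cap\xi'^\perp=\{0\}\ne S\cap\xi'^\perp$, so some layer $\Sigma_{\xi',\delta}$ has no empty clause. Hence every clause of $\Sigma$ has a move of nonnegative weight for $(\xi',\delta)$. Its weight for $(\xi,\delta)$ is at least $\lambda$.
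\end{proof}

\begin{defi}
For regions $K\subset D$, the {\bf hull} $H_{\cD}(K,D)$ is the union of all polyhedral $S\subset D$ such that $K'\Rightarrow_{\cD}S$ for some polyhedral $K'\subset K$. We write $H_\Sigma$ when $\cD=\{\Sigma\}$, and for $\xi\in D^\circ$ we set
$$H^\xi_\Sigma(K,D)=H_{\cL(\Sigma,\xi)}(K\cap\xi^\perp,D\cap\xi^\perp).$$
\end{defi}

By Lemma~\ref{lem:basic}$(i)$, the cones $S$ in this definition are stable under sums. Therefore the hull is a region between $K$ and $D$, each of its polyhedral subcones lies in a single such $S$, and
\begin{equation}\label{eq:idem}
H_{\cD}(H_{\cD}(K,D),D)=H_{\cD}(K,D).
\end{equation}

\begin{lem}[Gluing]\label{lem:glue}
Let $\Sigma$ have no empty clause, let $K\subset X$ be regions and let $C\subset X$ be polyhedral. Assume that $H_\Sigma(K+C,X)=X$, and that $C\cap\xi^\perp\subset H^\xi_\Sigma(K,X)$ for every $\xi\in X^\circ$ which is not neutral for $(\Sigma,X)$. Then $H_\Sigma(K,X)=X$.
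\end{lem}

\begin{proof}
Let $N$ be the orthogonal complement of the neutral vectors. To each unit vector $\xi\in N$ we attach polyhedral cones $K_\xi\subset K$, $S_\xi\subset X$ and a neighbourhood $V_\xi$.

If $\xi\notin X^\circ$, we take $K_\xi=\{0\}$, any $S_\xi$ with $\xi\notin S_\xi^\circ$, and $V_\xi$ disjoint from $S_\xi^\circ$. If $\xi\in X^\circ$, we choose
$$K_\xi\Rightarrow_{\cL(\Sigma,\xi)}S_\xi\qquad\text{with}\qquad C\cap\xi^\perp\subset S_\xi\subset X\cap\xi^\perp .$$
Let $\xi'=\xi+\eta\in(S_\xi+C)^\circ$. Then $\eta\in S_\xi^\circ$, so if $\eta\ne0$ we may apply~\eqref{eq:arrow} in the direction $\eta$ to each step of this chain. Also, the generators of $C$ on which $\xi$ is negative keep this property for small $\eta$. Hence, by (L2), there is $V_\xi$ such that for all $\xi'\in V_\xi\cap(S_\xi+C)^\circ$,
\begin{equation}\label{eq:perturbed}
K_\xi\cap\xi'^\perp\ \Rightarrow_{\cL(\Sigma,\xi')}\ S_\xi\cap\xi'^\perp\ \supset\ C\cap\xi'^\perp .
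\end{equation}

Select finitely many $V_\xi$ that cover the unit sphere of $N$, and let $x\in X$. By the first assumption and Lemma~\ref{lem:basic}$(i)$--$(ii)$, there are polyhedral cones $K'\subset K$ and $S\subset X$ with $K'+C\to_\Sigma S$. We can arrange that $K'$ contains the selected $K_\xi$, and that $S$ contains $x$ and the selected $S_\xi$ and has the same span as $X$.

A unit vector $\xi'\in N\cap S^\circ$ lies in a selected $V_\xi$, necessarily with $\xi\in X^\circ$. Writing $[P]=P\cap\xi'^\perp$, we get from~\eqref{eq:perturbed} and Lemma~\ref{lem:basic}$(i)$ that
$$[K']\ \Rightarrow_{\cL(\Sigma,\xi')}\ [K']+[S_\xi]=[K'+C]+[S_\xi]\ \Rightarrow_{\cL(\Sigma,\xi')}\ [S].$$
By (L3), this proves $K'\to_\Sigma S$, so $x\in H_\Sigma(K,X)$.
\end{proof}

\subsection{A sliding lemma}

We next identify the directions in which a hull can grow along one of its faces. If $T$ is a wedge with edge $\Lambda$ and $\xi\in T^\circ$, then $\xi$ vanishes on $\Lambda$, and $T\cap\xi^\perp$ is again a wedge with edge $\Lambda$.

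\begin{defi}\label{def:adm}
Let $T$ be a wedge with edge $\Lambda$. If $\Sigma$ has an empty clause, we set $\cA(\Sigma,T)=\emptyset$. Otherwise, $\cA(\Sigma,T)$ is the set of $e\in\Lambda$ such that:
\begin{enumerate}
\item[$(i)$] $e\in\cA(\cL(\Sigma,\xi),T\cap\xi^\perp)$ for every $\xi\in T^\circ$ which is not neutral for $(\Sigma,T)$;
\item[$(ii)$] if $T=\Lambda$, then every vector of $e+\Lambda^\perp$ is free for $\Sigma$.
\end{enumerate}
Here $\cA(\cD,T)$ denotes the union of the $\cA(\Sigma,T)$ over $\Sigma\in\cD$.
\end{defi}

By (L1) and (L3), these sets are well defined, semilinear and computable.

\begin{lem}\label{lem:cross}
Let $K\subset D$ be regions contained in a wedge $T$ with edge $\Lambda$. If $e\in\Lambda$ is nonpositive on $K\cap\Lambda$ but not on $H_{\cD}(K,D)\cap\Lambda$, then $e\in\cA(\cD,T)$.
\end{lem}

\begin{proof}
Consider the first step of a chain at which $e$ takes a positive value on $\Lambda$. It suffices to show that $e\in\cA(\Sigma,T)$ when $K\to_\Sigma S\subset T$ and $e$ is nonpositive on $K\cap\Lambda$ but not on $S\cap\Lambda$. We use induction on $|\Sigma|+\dim T$. As $K\ne S$, there is no empty clause. Condition $(i)$ follows from the induction hypothesis applied to the first such step of the chain~\eqref{eq:arrow}. If $T=\Lambda$, then $e+\Lambda^\perp\subset K^\circ\setminus S^\circ$, and condition $(ii)$ follows from Lemma~\ref{lem:basic}$(iv)$.
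\end{proof}

The next lemma is a converse, and it is the main tool of the proof.

\begin{lem}[Sliding]\label{lem:slide}
Let $Y\subset D$ be regions with $H_{\cD}(Y,D)=Y$. Let $T\supset Y$ be a wedge with edge $\Lambda$, and let $\sigma\subset D$ be a convex open subset of $\Lambda$. Assume that:
\begin{enumerate}
\item[$(a)$] $Y\cap\sigma$ has nonempty interior in $\Lambda$;
\item[$(b)$] $T\setminus\Lambda$ is a union of sets $\rho+\Lambda$, where $\rho\subset Y$ is a relatively open convex cone whose closure contains $\sigma$;
\item[$(c)$] every $e\in\Lambda$ which is nonpositive on $Y\cap\Lambda$ but not on $\sigma$ belongs to $\cA(\cD,T)$.
\end{enumerate}
Then $\sigma\subset Y$.
\end{lem}

\begin{proof}
For $z\in\sigma$, $l\in\Lambda$ and large $\lambda$, we have $l+\lambda z\in\overline\rho$. Since $\rho+\overline\rho\subset\rho$, assumption $(b)$ gives
\begin{equation}\label{eq:transverse}
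T\setminus\Lambda\subset Y+\R z\qquad\text{for all }z\in\sigma .
\end{equation}

Suppose that $\sigma\not\subset Y$. Take a small ball of $\Lambda$ in the interior of $Y\cap\sigma$, and slide it within $\sigma$ towards a point of $\sigma\setminus Y$, until it touches the boundary of $Y\cap\Lambda$. We obtain an open ball $B\subset Y\cap\Lambda$ and a contact point $y\in\sigma$. Let $e$ be the outer unit normal of $B$ at $y$. As $Y\cap\Lambda$ is a convex cone, $e\cdot y=0$ and $e$ is nonpositive on $Y\cap\Lambda$. It takes positive values on $\sigma$, so $e\in\cA(\Sigma,T)$ for some $\Sigma\in\cD$.

Let $T'$ be $T$, or any wedge obtained from it by successive intersections with supporting hyperplanes, and put $Y'=Y\cap T'$. We claim that, if $e\in\cA(\Sigma',T')$ for some system $\Sigma'$, then
\begin{equation}\label{eq:push}
z\in H_{\Sigma'}(Y',Y'+\R_+z)\qquad\text{for all rational $z\in\sigma$ close enough to }y .
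\end{equation}
We use induction on $|\Sigma'|+\dim T'$, and apply Lemma~\ref{lem:glue} with $K=Y'$, $C=\R_+z$ and $X=Y'+\R_+z$. By~\eqref{eq:transverse} we have $T'\setminus\Lambda\subset Y'+\R z$, so $X$ and $T'$ have the same span and the same neutral vectors. We only have to show that $z\in H^\xi_{\Sigma'}(Y',X)$ for each non-neutral $\xi\in X^\circ$ with $\xi\cdot z=0$. Such a $\xi$ is nonpositive on $T'\setminus\Lambda$.

\textit{Case 1: $\xi$ vanishes on $\Lambda$.} Then $\xi\in T'^\circ$, and we conclude by Definition~\ref{def:adm}$(i)$ and the induction hypothesis. Only finitely many layers and wedges occur, so the neighbourhood of $y$ can be taken independent of $\xi$.

\textit{Case 2: the projection $e'$ of $\xi$ on $\Lambda$ is nonzero.} Since $T'\setminus\Lambda$ is invariant under translations by $\Lambda$, it must be empty, so $T'=\Lambda$. The form $e'$ is nonpositive on $B$ and vanishes at $z$. Hence $e'/|e'|$ tends to $e$ as $z\to y$, uniformly in $\xi$. By (L1), the projection on $\Lambda$ of the set of non-free vectors is closed, and by Definition~\ref{def:adm}$(ii)$ it does not contain $e$. Thus $\xi$ is free when $z$ is close to $y$, and Lemma~\ref{lem:basic}$(iii)$ applies.

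This proves~\eqref{eq:push}. For $(\Sigma',T')=(\Sigma,T)$ it gives $z\in H_{\cD}(Y,D)=Y$. Choosing $z$ with $e\cdot z>0$, we reach a contradiction.
\end{proof}

\section{Decidability for three states}\label{sec:three}

We prove here that $H_{\Sigma_f}(\{0\},\Omega)$ is computable, and that it decides between the two alternatives of Theorem~\ref{th:three}.

\subsection{Computation of the hull}

In this subsection, $K\subset D$ are semilinear regions.

\begin{prop}\label{prop:semilinear}
The hull $Y=H_{\cD}(K,D)$ is semilinear.
\end{prop}

\begin{proof}
We show, by descending induction on $k$, that $Y$ has finitely many open faces of dimension $k$ and that they are semilinear. Let $\sigma$ be one of them.

If $\sigma$ is not the relative interior of $Y$, choose $\rho>\sigma$ of minimal dimension. Then $\sigma$ lies in a proper face $F$ of the polyhedral cone $\overline\rho$. The set $Y\cap F$ is a face of $Y$, and by minimality its relative interior is $\sigma$. This leaves finitely many possibilities for $\sigma$.

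Let $\Lambda$ be the span of $\sigma$. By~\eqref{eq:tangent} and the induction hypothesis, $T=Y+\Lambda$ is a wedge. Let $B$ be the set of $e\in\Lambda\setminus\cA(\cD,T)$ that are nonpositive on $K\cap\Lambda$, and let $\widehat\sigma$ be the interior in $\Lambda$ of the convex semilinear set
$$\Lambda\cap D\cap B^\circ\cap\bigcap_{\rho>\sigma}\overline\rho .$$
Since $Y=H_{\cD}(K,Y)$, Lemma~\ref{lem:cross} gives $\sigma\subset B^\circ$, hence $\sigma\subset\widehat\sigma$. By~\eqref{eq:idem} and the definition of $\widehat\sigma$, Lemma~\ref{lem:slide} applies and gives $\widehat\sigma\subset Y$. Therefore $\sigma=\widehat\sigma$.
\end{proof}

This proof is not effective, because it does not find the subspaces $\Lambda$. For a single system $\Sigma$ without empty clause, we approach the hull from outside. Define
\begin{align*}
X_0&=\{x\in D:\ \xi\cdot x\le0\text{ for all non-free }\xi\in K^\circ\},\\
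X_{i+1}&=X_i\cap\bigcap_\xi\Big(H^\xi_\Sigma(K,X_i)\cup\{x:\xi\cdot x<0\}\Big),
\end{align*}
where the last intersection is over the $\xi\in X_i^\circ$ that are not neutral for $(\Sigma,X_i)$. These sets contain $K$. They are convex, since a sum of two points of $X_i$ lies in $\xi^\perp$ only if both points do. By (L1) and Proposition~\ref{prop:semilinear}, they are semilinear regions, and finitely many integer vectors $\xi$ suffice in each formula.

\begin{prop}\label{prop:iteration}
There is $i$ such that $X_{i+1}=X_i$, and then $X_i=H_\Sigma(K,D)$.
\end{prop}

\begin{proof}
\textit{Step 1: the sequence is eventually constant.} We argue by descending induction on the dimension of open faces. Assume that for large $i$ the open faces of $X_i$ of dimension larger than $k$ do not depend on $i$. Then each open face of $X_{i+1}$ of dimension $k$ lies in an open face of $X_i$ of dimension $k$. So the finite set of the spans of these faces decreases, and is eventually constant.

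Let $\Lambda$ be one of the remaining spans, and $\sigma_i$ the corresponding open face of $X_i$. By~\eqref{eq:tangent}, the wedge $T=X_i+\Lambda$ does not depend on $i$ for large $i$. Let $\xi\in X_{i+1}^\circ$ be non-neutral and vanish at some point of $\sigma_{i+1}$. Then $\xi\in T^\circ\subset X_i^\circ$, and $\xi$ is not neutral for $(\Sigma,X_i)$ either.

We apply Lemma~\ref{lem:slide} to $Y=H^\xi_\Sigma(K,X_{i+1})$, the wedge $T\cap\xi^\perp$ and the set $\sigma_{i+1}$. As $Y\supset X_{i+2}\cap\xi^\perp$, it contains $\sigma_{i+2}$ and all the open faces $\rho>\sigma_{i+1}$ that meet $\xi^\perp$. This gives $(a)$ and $(b)$. Assumption $(c)$ follows from Lemma~\ref{lem:cross}, because $\sigma_{i+1}\subset H^\xi_\Sigma(K,X_i)$. Thus $\sigma_{i+1}\subset Y$ for every such $\xi$, that is, $\sigma_{i+2}=\sigma_{i+1}$. The induction is complete.\medskip

\textit{Step 2: the hull lies in every $X_i$.} Let $K'\to_\Sigma S$ with $K'\subset K$ and $S\subset D$. Then $S\subset X_0$ by Lemma~\ref{lem:basic}$(iv)$, and $S\subset X_i$ implies $S\subset X_{i+1}$ by~\eqref{eq:arrow}.\medskip

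\textit{Step 3: the converse inclusion.} Let $X=X_i=X_{i+1}$, so that
\begin{equation}\label{eq:consistent}
X\cap\xi^\perp=H^\xi_\Sigma(K,X)\qquad\text{for all non-neutral }\xi\in X^\circ .
\end{equation}
In each open face of $X$ choose a rational basis of its span, and let $C$ be generated by all these vectors. We show, by descending induction on the dimension, that $Y=H_\Sigma(K+C,X)$ contains every open face $\sigma$ of $X$.

We use Lemma~\ref{lem:slide} with the span $\Lambda$ of $\sigma$ and $T=X+\Lambda$. Assumption $(a)$ holds by the choice of $C$, and $(b)$ by the induction hypothesis. For $(c)$, let $e\in\Lambda$ be nonpositive on $K\cap\Lambda$ but not on $\sigma$. Condition $(i)$ of Definition~\ref{def:adm} follows from~\eqref{eq:consistent} and Lemma~\ref{lem:cross}. If $T=\Lambda$, every vector of $e+\Lambda^\perp$ lies in $K^\circ\setminus X^\circ$, and it is free because $X\subset X_0$. So $e\in\cA(\Sigma,T)$, as required.

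Hence $Y=X$. Lemma~\ref{lem:glue} and~\eqref{eq:consistent} now give $X=H_\Sigma(K,X)\subset H_\Sigma(K,D)$.
\end{proof}

\begin{prop}\label{prop:compute}
The hull $H_{\cD}(K,D)$ can be computed from $\cD$, $K$ and $D$.
\end{prop}

\begin{proof}
The algorithm is recursive on $\max_{\Sigma\in\cD}|\Sigma|+\dim D$. Suppose first that $\cD=\{\Sigma\}$. If there is an empty clause, the hull is $K$. Otherwise we compute the $X_i$ until two consecutive ones coincide. By (L1) and (L3), each step requires finitely many hulls with a smaller value of the parameter.

For general $\cD$, we can therefore compute $K_0=K$ and $K_{j+1}=\sum_{\Sigma\in\cD}H_\Sigma(K_j,D)$. These regions increase to $Y^*=H_{\cD}(K,D)$. We enumerate the pairs $(Y,j)$, where $Y$ is a semilinear region between $K$ and $D$, until the following decidable conditions hold:
\begin{enumerate}
\item[(1)] $H_\Sigma(Y,D)=Y$ for all $\Sigma\in\cD$;
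\item[(2)] for each open face $\sigma$ of $Y$, with span $\Lambda$, the set $K_j\cap\sigma$ has nonempty interior in $\Lambda$;
\item[(3)] for each such $\sigma$, every $e\in\Lambda$ which is nonpositive on $K\cap\Lambda$ but not on $\sigma$ lies in $\cA(\cD,Y+\Lambda)$.
\end{enumerate}
The search ends, because $(Y^*,j)$ qualifies for large $j$, by Proposition~\ref{prop:semilinear}, \eqref{eq:idem} and Lemma~\ref{lem:cross}. Conversely, let $(Y,j)$ qualify. Then $Y^*\subset Y$ by (1). Lemma~\ref{lem:slide}, applied to $Y^*$ and to the open faces of $Y$ in order of decreasing dimension, gives $Y\subset Y^*$.
\end{proof}

\subsection{Survival inside the hull}

\begin{prop}\label{prop:survive}
If $K\to_\Sigma S$, there is $c>0$ with the following property. From any $(x,q)$ with $x\in S$, the walker can keep the position within distance $c$ of $S$ until it first comes within distance $c$ of $K$.
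\end{prop}

\begin{proof}
We use induction on $|\Sigma|+\dim S$, and may assume $K\ne S$. Let $N\supset S$ be the orthogonal complement of the neutral vectors, and $\pi$ the orthogonal projection on $N$. For neutral $\xi$ and a suitable $\delta$, the height is constant along any play. Hence $|x-\pi x|$ is bounded by a constant, whatever the players do.\medskip

\textit{Step 1: a run in a given direction.} Fix a unit vector $\xi\in N\cap S^\circ$ and a chain $K\cap\xi^\perp=K_0\subset\dots\subset K_r=S\cap\xi^\perp$, whose $j$-th step holds in $\Sigma_{\xi,\delta_j}$. Suppose that the position is written as $p+o$ with $p\in K_r$. The walker keeps an auxiliary point, initially $p$, and goes through phases $j=r,\dots,1$.

In phase $j$, a clause retained in $\Sigma_{\xi,\delta_j}$ is answered by the strategy that the induction hypothesis provides for the $j$-th step. This strategy is applied to the auxiliary point, which makes the same move. Any other clause is answered by a move of positive weight, which we call a \emph{gain}. After a gain, the auxiliary point is replaced by its nearest point in $K_j$, and the strategy is restarted with the new colour. When the auxiliary point comes within the prescribed distance of $K_{j-1}$, it is replaced by its nearest point in $K_{j-1}$ and the phase ends.

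The difference between the position and the auxiliary point changes only at gains and at ends of phases, by bounded amounts. Within a phase, the height changes only at gains. So there are $C,\gamma>0$, depending on $\xi$, such that after $g$ gains the position is
$$p'+o+z,\qquad\text{with}\quad p'\in S\cap\xi^\perp,\quad|z|\le C(1+g),\quad\xi\cdot z\le C-\gamma g ,$$
and $p'\in K$ if all phases are completed. We stop the run when all phases are completed, or else as soon as $C-\gamma g\le-2$. Thus $|z|\le C_\xi$ during the whole run, for a constant $C_\xi$.\medskip

\textit{Step 2: the strategy.} Each $\xi$ has a neighbourhood in $S^\circ$ in which $|\xi'-\xi|\le1/C_\xi$ and $S\cap\xi'^\perp\subset S\cap\xi^\perp$. Select finitely many of these that cover the unit vectors of $N\cap S^\circ$, and let $s_0\ge1$ exceed all the corresponding $C_\xi^2$.

At position $x$, let $p$ be the point of $S$ nearest to $\pi x$, and $s=|\pi x-p|$. If $s<s_0$, the walker makes any move. Otherwise $\xi'=(\pi x-p)/s$ lies in $N\cap S^\circ$ and $\xi'\cdot p=0$. The walker then performs the run for a selected $\xi$ whose neighbourhood contains $\xi'$, with $o=x-p$. If this run stops before all phases are completed, then $\xi'\cdot z\le-1$, and the square of the new value of $s$ is at most
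$$|s\xi'+\pi z|^2\le s^2-2s+C_\xi^2\le s^2 .$$
Hence every run starts with $s\le s_0+R$, and $o$ is uniformly bounded. The position therefore stays at bounded distance from $S$, and it is at bounded distance from $K$ once a run completes all its phases.
\end{proof}

\subsection{Confinement to the hull}

A face of a solution may recede at a sublinear rate, so we need a suitable notion of confinement to a cone which is not closed. Let $X$ be semilinear, defined by conditions on the signs of rational forms $\ell_1,\dots,\ell_r$. Consider a sequence along which each $\ell_j$ is bounded, or tends to $+\infty$, or tends to $-\infty$, and give $\ell_j$ the sign $0$, $+$ or $-$ accordingly. We write $P\prec X$ if the signs of every such sequence in $P$ are those of a point of $X$.

These signs are always those of a point of $E$, as one sees by projecting a late term on the common kernel of the bounded forms. By extracting subsequences, it follows that the relation does not depend on the choice of the forms. It is preserved under subsets, finite unions and bounded perturbations of $P$, and under enlargements and finite intersections of $X$. For rational $\xi$, we have $P\prec\{\xi\le0\}$ if and only if $\xi$ is bounded above on $P$. In particular, $P\prec\{0\}$ means that $P$ is bounded.

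\begin{defi}
Let $\cW$ be a set of pairs $(x_1,x_2)$ of lattice points with $\tau(x_1),\tau(x_2)\ge0$ and $|x_1-x_2|\le R$. We call $\cW$ a {\bf web} for $\Sigma$, with exit set $P$, if the following holds for each $(x_1,x_2)\in\cW$ and each clause, of colour $q$ say. Some finite, possibly empty, sequence of moves of colour $q$ of this clause leads from $x_q$ to a point $y$ such that:
\begin{itemize}
\item either $y\in P$;
\item or the clause has a move $(v,q')$ with $q'\ne q$ for which the pair given by $x'_q=y$, $x'_{q'}=y-v$ belongs to $\cW$.
\end{itemize}
We write $\cW\prec X$ if the set of all components of its pairs has this property.
\end{defi}

This is where the number of states matters: with two colours, a change of colour shows that \emph{all} colours are present at the same place.

\begin{prop}\label{prop:web}
Let $K\subset D$ be semilinear regions, and $\cW$ a web for $\Sigma$ with exit set $P$. If $P\prec K$ and $\cW\prec D$, then $\cW\prec H_\Sigma(K,D)$.
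\end{prop}

\begin{proof}
We use induction on $|\Sigma|+\dim D$. If there is an empty clause, then each pair has a component in $P$, and $\cW\prec K$. Otherwise, by Proposition~\ref{prop:iteration}, it suffices to prove that $\cW\prec X_i$ for all $i$.\medskip

\textit{Step 1: $\cW\prec X_0$.} Let $\xi\in K^\circ$ be rational and not free. It is bounded above on $P$, and we must bound it above on $\cW$. Let $I_q$ be the set of $\delta$ for which some clause of colour $q$ has only nonpositive weights. The sets $I_1$ and $I_2$ are closed and cover $\R$. So either they meet, or one of them is $\R$.

If $\delta\in I_1\cap I_2$, we follow the two corresponding clauses alternately, starting from any pair. The height never decreases. Since $\tau$ drops at each change of colour, we end in $P$, which gives the bound. If $I_q=\R$, take $\delta$ so large, with the appropriate sign, that all changes from colour $q$ have positive weight. We find a clause of colour $q$ whose moves all have colour $q$ and satisfy $\xi\cdot v\le0$. Following it, we again end in $P$ without decreasing $\xi$.\medskip

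\textit{Step 2: $\cW\prec X_i$ implies $\cW\prec X_{i+1}$.} Let $\xi\in X_i^\circ$ be a non-neutral integer vector, and $Y=H^\xi_\Sigma(K,X_i)$. The form $\xi$ is bounded above on $\cW$ and on $P$. For $h=(h_1,h_2)\in\Z^2$, set
$$\cW_h=\{(x_1,x_2)\in\cW:\ \xi\cdot x_1=h_1,\ \xi\cdot x_2=h_2\}.$$
Only finitely many nonempty $\cW_h$ have $h_1+h_2$ above a given number. We prove that $\cW_h\prec Y$ by descending induction on $h_1+h_2$.

Take $\delta=h_1-h_2$, so that $(x_1,1)$ and $(x_2,2)$ have the same height for each pair of $\cW_h$. Fix such a pair and a clause, of colour $q$, that is retained in $\Sigma_{\xi,\delta}$. The height does not decrease along the path provided by the web. Hence this path ends either in $P\cap\{\xi\ge h_q\}$, or with a pair of $\cW_{h'}$, where $h'_1\ge h_1$ and $h'_2\ge h_2$.

If it ends with a pair of $\cW_h$, then all its moves have weight zero and belong to the layer. In the other cases, the point $y$ lies in $P\cap\{\xi\ge h_q\}$ or is a component of one of finitely many $\cW_{h'}$ with $h'_1+h'_2>h_1+h_2$. These sets are all $\prec Y$, the first one because $K\cap\xi^\perp\subset Y$. Each move of colour $q$ and negative weight raises $\xi$ by at least $1$, so their number is bounded in terms of $h$. Deleting them, we obtain a path of the layer that ends at bounded distance from $y$.

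Thus $\cW_h$ is a web for $\Sigma_{\xi,\delta}$ with an exit set $P'\prec Y$. Moreover $\cW_h\prec X_i\cap\xi^\perp$. By (L3), the induction hypothesis on $|\Sigma|+\dim D$ applies, and with~\eqref{eq:idem} it gives
$$\cW_h\prec H_{\Sigma_{\xi,\delta}}(Y,X_i\cap\xi^\perp)=Y .$$

A sequence of $\cW$ along which $\xi$ is bounded meets finitely many $\cW_h$. Therefore $\cW\prec Y\cup\{\xi<0\}$. Intersecting over the finitely many $\xi$ that define $X_{i+1}$, we obtain $\cW\prec X_{i+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:three}}

By Proposition~\ref{prop:compute}, we can compute $H=H_{\Sigma_f}(\{0\},\Omega)$.

Assume first that $H=\{0\}$, and consider any island. Let $P$ be its support, placed at time $0$, and let $\cW$ be the set of pairs with $u(x_1)\ge1$, $u(x_2)=2$ and $|x_1-x_2|\le R$. Applying~\eqref{eq:cnf} repeatedly to a fixed clause, until the colour changes or time $0$ is reached, we see that $\cW$ is a web with exit set $P$. The support of $u$ lies in $P+\Omega$, so $\cW\prec\Omega$. By Proposition~\ref{prop:web}, $\cW$ is bounded. Since $(x,x)\in\cW$ whenever $u(x)=2$, alternative $(i)$ holds.

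Assume next that $H\ne\{0\}$, so that $\{0\}\to_{\Sigma_f}S$ for some $S\ne\{0\}$. Let $c$ be given by Proposition~\ref{prop:survive}. There is no empty clause, which means that $f(2,\dots,2)=2$. So, if the island equals $2$ on a large enough ball, then $u=2$ at all lattice points with $\tau\ge0$ within distance $c$ of the origin, and at all those with $\tau=0$ within distance $c$ of $S$.

Suppose that $u(x)<2$ at a lattice point $x\in S$, and play from $(x,2)$. By~\eqref{eq:cnf}, the opponent can keep the value of $u$ at the current position below the current colour, down to time $0$. But the walker can force the play into one of the two sets where $u=2$, a contradiction. Thus $u=2$ at every lattice point of $S$, and alternative $(ii)$ holds.

Finally, let $f_1$ be the restriction of $\min\{f,1\}$ to $\{0,1\}^{\cN}$. If $f$ is an eroder, then $(i)$ holds, and $f_1$ is an eroder by comparison. Conversely, under $(i)$ every solution issued from an island eventually evolves according to $f_1$. Theorem~\ref{th:toom} decides whether $f_1$ is an eroder, and the proof is complete.\qed

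\section{Undecidability for four states}\label{sec:four}

With three colours, the sets of different colours can meet pairwise with no common point. We use this to make a vector circulate between three zones of contact, being multiplied by a matrix at each passage.

\subsection{A preliminary construction}

We start from the modified Post correspondence problem, which is undecidable~\cite[Chapter~8]{HU}. Given pairs $(\alpha_i,\beta_i)$, $1\le i\le k$, of words on $\{1,2\}$, it asks whether
$$\alpha_1\alpha_{i_1}\cdots\alpha_{i_r}=\beta_1\beta_{i_1}\cdots\beta_{i_r}\qquad\text{for some }r\ge0\text{ and }i_1,\dots,i_r .$$
The following encoding has its origin in~\cite{Paterson} and is standard in the theory of probabilistic automata~\cite{BC,Rote}. Read words as integers in base $3$, and represent a pair of words with values $a,b$ by the vector $(1,a,b,a^2,ab,b^2)$. Appending $(\alpha_i,\beta_i)$ multiplies this vector by a nonnegative integer matrix $M_i$ with positive diagonal. The form $\ell(y)=y_4-2y_5+y_6-y_1$ takes on it the value $(a-b)^2-1$. So, if $g$ represents $(\alpha_1,\beta_1)$, the instance has a solution if and only if $\ell(Mg)<0$ for some, possibly empty, product $M$ of $M_1,\dots,M_k$.

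Let $s(y)$ be the sum of the coordinates of $y\in\R^6$, and set
$$M_0y=s(y)g,\qquad\Pi=\{y\ge0:\ \ell(y)\ge0\}.$$
We multiply $M_0,\dots,M_k$ by a small positive rational number, so that $s(M_iy)\le s(y)/2$ for $y\ge0$. None of these matrices has a zero column.

Space-time is now $(\R^6)^3$, and $\tau$ is the sum of the $18$ coordinates. We write $y^{[q]}$ for $y$ placed in the $q$-th factor, where $q\in\{1,2,3\}$ and $q+1$ is understood cyclically. Consider the polyhedral cones
$$\Omega_q=\Pi^{[q]}+\Pi^{[q+1]},\qquad\Gamma_{q,i}=\{y^{[q]}-(M_iy)^{[q+1]}:\ y\ge0\}\quad(0\le i\le k).$$
The form $\tau$ is positive at their nonzero points, so they have finite sets $Q_q$ and $Q_{q,i}$ of rational generators with $\tau=1$. As spatial coordinates we take the first $17$ coordinates, multiplied by a common denominator of all these generators. Space-time is thus identified with $\R^{17}\times\R$, and the generators become lattice points.

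Denote by $\overline Q$ the spatial projection of $Q$, and let
$$Z=[0,1]^{17}+17\sum_Q\conv\overline Q\ \subset\ \R^{17}\times\{0\},$$
where $Q$ runs over the sets $Q_q$ and $Q_{q,i}$. By Carath\'eodory's theorem, a point of $18\conv\overline Q$ is a nonnegative combination of at most $18$ points of $\overline Q$ with total weight $18$. One of the weights is at least $1$, and therefore
\begin{equation}\label{eq:thick}
Z+\conv Q=Z+Q\qquad\text{for each }Q .
\end{equation}
Let $\kappa$ be the largest norm of a generator, and fix an integer $L\ge3\kappa+\operatorname{diam}Z$.

We define a monotone local rule $G=(G_1,G_2,G_3)$ on triples of subsets of $\Z^{17}$. In terms of the space-time sets $U_1,U_2,U_3$ that it generates, a lattice point $x$ with $\tau(x)\ge1$ belongs to $U_q$ if and only if both of the following hold:
\begin{enumerate}
\item[(A)] $x\in U_q+Q_q$;
\item[(B)] for each $i\in\{0,\dots,k\}$, either $x\in U_q+Q_{q,i}$, or $U_{q+1}$ has a point at time $\tau(x)-1$ within distance $L$ of $x$.
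\end{enumerate}

\begin{prop}\label{prop:G}
The rule $G$ erases every triple of finite sets if and only if the instance of the correspondence problem has a solution.
\end{prop}

\begin{proof}
Assume that there is no solution. The convex cone $S$ generated by the vectors $Mg$ then lies in $\Pi$, and is invariant under $M_0,\dots,M_k$. Let $V_q$ be the set of lattice points of $S^{[q]}+S^{[q+1]}+Z$. It is finite at time $0$, and nonempty at each time since $Z$ contains a unit cube. By monotonicity, it suffices to check (A) and (B) for the sets $V_q$, at any point
$$x=p+z\in V_q,\qquad p=a^{[q]}+b^{[q+1]},\quad a,b\in S,\quad z\in Z,\quad t=\tau(x)\ge1 .$$
By~\eqref{eq:thick}, we have $x\in V_q+Q$ as soon as $p-w\in S^{[q]}+S^{[q+1]}$ for some $w\in\conv Q$. For (A), take $w=p/t$. For (B), let $r=a^{[q]}-(M_ia)^{[q+1]}$. If $\tau(r)\ge1$, take $w=\theta r$ with $\theta=1/\tau(r)$, for which
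$$p-w=((1-\theta)a)^{[q]}+(b+\theta M_ia)^{[q+1]} .$$
If $\tau(r)<1$, then $s(a)<2$. Let $b'$ be the nonnegative multiple of $b$ with $s(b')=t-1$; it exists, since $b=0$ forces $t=1$. We have $|s(b)-s(b')|\le1$, so $p$ is within $3\kappa$ of $b'^{[q+1]}$. Any lattice point of $b'^{[q+1]}+Z$ is then a point of $V_{q+1}$ at time $t-1$ within distance $L$ of $x$. Hence the initial triple is never erased.\medskip

Assume now that $\ell(Mg)<0$ for some product $M$, and start from any finite sets. We write $O(1)$ for terms bounded independently of the point considered. By (A), every point of $U_q$ is within $O(1)$ of $\Omega_q$. Let
$$x=a^{[q]}+b^{[q+1]}+O(1)\in U_q,\qquad a,b\ge0 .$$
Fix $i$ and follow the first option of (B) as long as possible. We reach a point $x'=x-y^{[q]}+(M_iy)^{[q+1]}$ of $U_q$, which is either at time $0$ or within distance $L$ of $U_{q+1}$. In both cases its $q$-th component is $O(1)$. Thus $y=a+O(1)$ and $x'=(b+M_ia)^{[q+1]}+O(1)$. As $M_i$ has no zero column, $\tau(x')\to\infty$ when $\tau(x)\to\infty$. Consequently, for large $\tau(x)$,
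\begin{equation}\label{eq:transfer}
U_{q+1}\ \text{ contains a point }\ (b+M_ia)^{[q+1]}+O(1).
\end{equation}
Suppose that the solution has points at arbitrarily large times. Apply~\eqref{eq:transfer} once with any index, after which we may take $b=0$. Apply it next with $i=0$, and then with the successive factors of $M$. We obtain points $\lambda(Mg)^{[q]}+O(1)$ in some $U_q$, with $\lambda$ arbitrarily large. Since $\ell(Mg)<0$, they are not within $O(1)$ of $\Omega_q$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:four}}

It remains to replace the three independent colours by nested ones, at the cost of one more dimension. Given $u_t:\Z^{17}\times\Z\to\{0,1,2,3\}$ and $j\in\Z$, define the triple $U^j(t)$ by
$$U^j_q(t)=\{x\in\Z^{17}:\ u_t(x,j-q)\ge q\},\qquad q=1,2,3 .$$
Let $u_{t+1}(x,h)$ be the largest $q$ such that $x\in G_q(U^{h+q}(t))$, and $0$ if there is none. This defines a rule $f$ on $\Z^{18}$ that satisfies~\eqref{H} and is computable from the instance. If $u_t$ is constant, each $U^j_q(t)$ is empty or equal to $\Z^{17}$, and such triples are fixed by $G$. Hence all four states are quiescent. By construction,
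\begin{equation}\label{eq:stack}
U^j_q(t+1)=\bigcup_{q'=q}^{3}G_{q'}\big(U^{j+q'-q}(t)\big).
\end{equation}

In particular $U^j(t+1)\supset G(U^j(t))$. So, if $G$ fails to erase some triple of finite sets, then $f$ is not an eroder.

Conversely, assume that $G$ erases all such triples, and start from an island. By (A), if $u_t(\cdot,h)\equiv0$ then $u_{t+1}(\cdot,h)\equiv0$. So only finitely many $U^j$ are ever nonempty. By~\eqref{eq:stack}, once the triples of index larger than $j$ are empty, they remain so, and $U^j$ evolves exactly by $G$. It is then erased in finite time. By descending induction on $j$, the island is erased.

By Proposition~\ref{prop:G}, $f$ is therefore an eroder if and only if the instance of the correspondence problem has a solution. Theorem~\ref{th:four} is proved.\qed

\end{document}
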